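# Symmetrization of all orders and sharp Sobolev embeddings on ℝⁿ with independent rearrangement-invariant norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the inequalities $\|\nabla^j u\|_Y\le C\sum_k\|\nabla^k u\|_{X_k}$ on $\mathbb R^n$ in which each derivative carries its own arbitrary rearrangement-invariant norm. Each is equivalent to a single one-dimensional Hardy inequality, and we identify the optimal target $Y$. Alberico, Cianchi, Pick and Slavíková treated the case where $j=0$ and all $X_k$ coincide. Our main tool is a Pólya–Szegő principle that holds simultaneously for derivatives of all orders and for all elliptic canceling operators.

## 1. Introduction

Throughout, $n\ge2$, and *r.i. space* means rearrangement-invariant Banach function space in the sense of [BS]. We use the same letter for a space on $\mathbb R^n$ and its representation on $(0,\infty)$, and $X'$ is the associate space. We write $f^*$ for the decreasing rearrangement of $|f|$ and $f^{**}(t)=\frac1t\int_0^tf^*$. The relation $f\prec g$ means $f^{**}\le g^{**}$.

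Fix integers $0\le j<m$, a set $S$ with $m\in S\subset\{0,\dots,m\}$, and r.i. spaces $X_k$ for $k\in S$. We determine all r.i. spaces $Y$ for which

$$\|\nabla^j u\|_{Y(\mathbb R^n)}\le C\sum_{k\in S}\|\nabla^k u\|_{X_k(\mathbb R^n)}.\tag{1}$$

We also consider operators $\mathcal A=\sum_{|\alpha|=l}A_\alpha\partial^\alpha$, where the $A_\alpha:V\to E$ are linear maps between Euclidean spaces. Put $A(\xi)=\sum A_\alpha\xi^\alpha$. We call $\mathcal A$ *admissible* if it is elliptic and canceling [VS]: $A(\xi)$ is injective for $\xi\ne0$, and $\bigcap_{\xi\neq0}A(\xi)V=\{0\}$. The operators $\nabla^l$, $l\ge1$, and the symmetric gradient are admissible.

### Previous results

For domains of finite measure, optimal targets are due to Kerman–Pick [KP] and Cianchi–Pick–Slavíková [CPS]. On $\mathbb R^n$, the best results I know are the following.

* Alberico, Cianchi, Pick and Slavíková [ACPS, Theorems 3.1 and 3.3], after work of Vybíral [V], characterized (1) and found the optimal target when $j=0$, $S=\{0,\dots,m\}$ and **all $X_k$ are equal**. For $m=1$ and $X_0\ne X_1$ they gave a target without claiming optimality [ACPS, Theorem 4.3].
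* Mihula [Mi] solved the case $j=0$, $S=\{m\}$, $m<n$. Breit, Cianchi and Spector [BCS] extended this to admissible operators of order $m<n$. The symmetric gradient had been treated in [BC].
* Leśnik, Roskovec and Soudský [LRS2] proved $\|\nabla^ju\|_Y\le C\|u\|_{X_0}^{1-\theta}\|\nabla^mu\|_{X_m}^\theta$ for $\theta=j/m$ and $Y=X_0^{1-\theta}X_m^\theta$. Hu, Li, Yang and Yuan [HLYY], extending [LRS1], proved that this target is optimal for that multiplicative inequality.

Here $X^{1-\theta}Y^\theta$ is the Calderón–Lozanovskiĭ product, with norm $\inf\{\|a\|_X^{1-\theta}\|b\|_Y^\theta:|f|\le |a|^{1-\theta}|b|^\theta\}$.

The known characterizations of (1) thus involve only one space on the right. The general case does not follow by intersecting known targets, as Example 10 shows.

### New results

Let $S_-=\{k\in S:k<j\}$ and $S_+=\{l\in S:l>j\}$. Define

$$\|f\|_Z=\|f\|_{X_j}+\sum_{k\in S_-}\sum_{l\in S_+}\|f\|_{X_k^{\frac{l-j}{l-k}}X_l^{\frac{j-k}{l-k}}},$$

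omitting the first term if $j\notin S$. This is an r.i. norm if $\min S\le j$, and is zero otherwise. For measurable $h\ge0$ on $(0,\infty)$ put

$$Hh(t)=\int_t^\infty h(s)\frac{ds}s,\qquad N(h)=\|Hh\|_Z+\sum_{l\in S_+}\|t^{(j-l)/n}h(t)\|_{X_l}.$$

Call $u\in W^{j,1}_{\rm loc}$ *decaying* if $(\nabla^ju)^{**}(t)\to0$ as $t\to\infty$. Non-decaying functions are treated at the end of Section 4. Higher derivatives are distributional, and a norm is infinite if the distribution does not belong to the space.

**Theorem 1 (reduction principle).** *For every r.i. space $Y$ the following are equivalent.*

(a) *Inequality (1) holds for all decaying $u$.*

(b) *Inequality (1) holds for all $u\in C_c^\infty(\mathbb R^n)$.*

(c) *$\|Hh\|_Y\le C\,N(h)$ for all $h\ge0$.*

*The best constants are comparable, with factors depending only on $n$ and $m$.*

*If $S_-=\emptyset$, in particular if $j=0$, the same holds for $V$-valued $u$ when each $\nabla^l$, $l\in S_+$, is replaced by any admissible operator of order $l$. The factors then also depend on these operators.*

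**Theorem 2 (optimal target).** *Define*

$$\sigma(g)=\inf\Big\{\max\Big(\|\psi\|_{Z'},\ \max_{l\in S_+}\|t^{(l-j)/n}\psi_l\|_{X_l'}\Big):\ g^{**}\le\psi^{**}+\sum_{l\in S_+}\psi_l\ \text{ a.e.}\Big\},$$

*where $\psi,\psi_l\ge0$, and $\psi$ is omitted if $\min S>j$. If $\sigma(\mathbf 1_{(0,1)})=\infty$, no r.i. space satisfies (a). Otherwise, and always when $\min S\le j$, $\sigma$ is an r.i. norm. Its associate space $Y_{\rm opt}$ is then the optimal target: (a) holds if and only if $Y_{\rm opt}\hookrightarrow Y$.*

For $j=0$ and $S=\{m\}$ we get $\sigma(g)=\|t^{m/n}g^{**}\|_{X_m'}$, the formula of [Mi, BCS], now without the restriction $m<n$. Section 6 derives a characterization of the multiplicative inequality for every $\theta$, and the optimal Orlicz target when the $X_k$ are Orlicz spaces.

For $m=1$ and the full gradient, Theorem 1 follows from the classical Pólya–Szegő principle. That principle fails at higher orders; see [C, MM] for earlier substitutes. We show that it holds at all orders, up to a constant, after an arbitrarily small relaxation of equimeasurability.

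**Theorem 3 (symmetrization of all orders).** *Let $j\ge0$, $\varepsilon>0$ and $u\in W^{j,1}_{\rm loc}(\mathbb R^n;V)$, with $w=\nabla^ju\in L^1+L^\infty$. There is a nonnegative, radially nonincreasing $v\in C^\infty(\mathbb R^n\setminus\{0\})$ such that*

$$w^*(t)\le v^*(t)\le(1+\varepsilon)\,w^*\Big(\frac t{1+\varepsilon}\Big)\qquad(t>0),\tag{2}$$

*and, for every $d\ge1$ and every admissible $\mathcal A$ of order $j+d$ with $\mathcal Au\in L^1+L^\infty$,*

$$\nabla^dv\prec C\,\mathcal Au,\qquad t^{1-d/n}(v^*)'(t)\prec C\,\mathcal Au.\tag{3}$$

*The constant depends only on $n,j,\varepsilon,\mathcal A$. The function $v$ does not depend on $d$ or $\mathcal A$.*

In particular, for $j=0$, one radial function satisfies $\|\nabla^dv\|_X\le C_d\|\nabla^du\|_X$ for all $d$ and all r.i. spaces $X$, including $L^1$ and $L^\infty$.

## 2. Tools

We use the following standard facts [BS].

* If $f\prec g$, then $\|f\|_X\le\|g\|_X$ for every r.i. space $X$.
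* We have $G*f\prec\|G\|_1f$ and, on $(0,\infty)$, $f(\cdot/c)\prec\max(1,c)f$. Averaging $f$ over disjoint intervals gives a function $\prec f$.
* We have $(f+g)^*(2t)\le f^*(t)+g^*(t)$, and $f^*(s)\le(t/s)f^{**}(t)$ for $s\le t$.
* R.i. norms, including $f\mapsto f^{**}(t)$, are lower semicontinuous under a.e. convergence (the Fatou property).

Calderón–Lozanovskiĭ products of r.i. spaces are r.i. spaces, and products of Orlicz spaces are Orlicz spaces up to equivalent norms; see [Ma, LRS2]. Besides classical Calderón–Zygmund theory, we need three published results.

**(A)** [St] Let $\mathcal W\subset\mathcal S'(\mathbb R^n;E)$ be a closed subspace, invariant under translations and dilations, that contains no $e\,\delta_0$ with $e\ne0$. For $0<\alpha<n$, the Riesz potential of order $\alpha$ is bounded from $\mathcal W\cap L^1$ to $L^{n/(n-\alpha),1}$. We use $\alpha=\frac12$. With $\mathcal I=(-\Delta)^{-1/4}$, this reads

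$$\int_0^\infty s^{-1/(2n)}(\mathcal If)^*(s)\,ds\le C\|f\|_1\qquad(f\in\mathcal W\cap L^1).$$

**(B)** [BDS] If $z\in L^2\cap BMO(\mathbb R^n)$, then $z^{**}(t)-z^*(t)\le C\|z\|_{BMO}$ for all $t>0$. (Apply the inequality on a cube and let the cube exhaust $\mathbb R^n$.)

**(C)** [LRS2, Theorem 1.1, applied to the derivatives of order $k$] If $k<j<l$, $\theta=\frac{j-k}{l-k}$ and $u\in W^{l,1}_{\rm loc}$, then

$$\|\nabla^ju\|_{X_k^{1-\theta}X_l^\theta}\le C\|\nabla^ku\|_{X_k}^{1-\theta}\|\nabla^lu\|_{X_l}^\theta,$$

with $C$ independent of the r.i. spaces.

Given $q>1$, put

$$r_i=q^i,\qquad t_i=r_i^n,\qquad I_i=[t_i,t_{i+1})\qquad(i\in\mathbb Z).$$

We identify a sequence $(c_i)$ with the function $\sum_ic_i\mathbf 1_{I_i}$. Shifting the index is then a dilation. In particular, $(c_{i+p})_i\prec(c_i)_i$ for $p\ge0$. The volume of the unit ball is $\omega_n$.

## 3. Proof of Theorem 3

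The first lemma follows Bourgain's method of projecting a Calderón–Zygmund decomposition [B]. Decompositions of this kind were used for canceling operators in [BCS].

**Lemma 4.** *Let $\mathcal A$ be admissible, $u\in C_c^\infty$, $F=\mathcal Au$, $T>0$ and $\Lambda=F^{**}(T)$. Then $F=F_1+F_2$, where $F_1,F_2\in L^1\cap L^2$ and*

$$\int_0^\infty s^{-1/(2n)}(\mathcal IF_1)^*\,ds\le C\Lambda T,\qquad F_2^{**}(t)\le C\Lambda\Big(1+\log\frac Tt\Big)\quad(0<t\le T).$$

*Proof.* Assume $F\neq0$. Let $\Pi=A(A^\top A)^{-1}A^\top$, so that $\Pi(\xi)$ is the orthogonal projection onto $A(\xi)V$. Let $\mathcal R$ be the Fourier multiplier with symbol $I-\Pi(\xi)$. This symbol is real, even, smooth off the origin and homogeneous of degree zero, so $\mathcal R$ is a Calderón–Zygmund operator. Also $\mathcal RF=0$.

Let $\Omega$ be the union of the maximal dyadic cubes on which the mean of $|F|$ exceeds $\Lambda$. If $\Omega\ne\emptyset$, then $F^{**}(|\Omega|)>\Lambda$. Hence $|\Omega|\le T$ and $\int_\Omega|F|\le\Lambda T$. The Calderón–Zygmund decomposition gives $F=F_g+F_b$, with both terms in $L^1\cap L^\infty$, and a set $\Omega'$ with $|\Omega'|\le C_1T$, such that

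$$\|F_g\|_\infty\le2^n\Lambda,\qquad\|F_b\|_1\le2\Lambda T,\qquad\int_{\mathbb R^n\setminus\Omega'}|\mathcal RF_b|\le C\Lambda T.$$

Put $z=\mathcal RF_b=-\mathcal RF_g$ and $T'=(C_1+1)T$. The first expression for $z$ gives $z^*(T')\le C\Lambda$. The second gives $\|z\|_{BMO}\le C\Lambda$. By (B), $z^{**}(T')\le C\Lambda$. Thus $\int_{\Omega'}|z|\le C\Lambda T$, and so $\|z\|_1\le C\Lambda T$.

Integrating $-t(z^{**})'=z^{**}-z^*\le C\Lambda$ gives $z^{**}(t)\le C\Lambda(1+\log(T/t))$ for $t\le T$. Therefore $F_2=F_g+z$ has the required bound.

The function $F_1=F_b-z$ satisfies $\|F_1\|_1\le C\Lambda T$ and $\widehat F_1=\Pi\widehat F_b$. As in [VS], consider the homogeneous matrix polynomial $L=\det(A^\top A)(I-\Pi)$. Its kernel at $\xi\neq0$ is $A(\xi)V$. The space $\mathcal W=\{f\in\mathcal S':L(D)f=0\}$ is closed, is invariant under translations and dilations, and contains $F_1$. By cancellation it contains no nonzero $e\,\delta_0$. Now apply (A). ∎

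Let $u,w$ be as in Theorem 3, and choose $q$ with $q^{2n}=1+\varepsilon$. Fix a real radial Schwartz function $\phi$ such that $\widehat\phi=1$ near $0$ and $\widehat\phi$ is supported in the unit ball. For a kernel $G$ write $G_i=r_i^{-n}G(\cdot/r_i)$. Define the finite numbers

$$f_i=w^*(t_i),\qquad a_i=(w-\phi_i*w)^{**}(t_i).$$

The sequence $(a_i)$ does not depend on any operator, yet every admissible operator controls it.

**Lemma 5.** *If $\mathcal A$ is admissible of order $j+d$, $d\ge1$, and $F=\mathcal Au\in L^1+L^\infty$, then $(r_i^{-d}a_i)_i\prec CF$.*

*Proof.* Put $c_i=r_i^{-d}a_i$. First let $u\in C_c^\infty$. By ellipticity, $\widehat w=\mathsf m\widehat F$ with a matrix $\mathsf m$ that is smooth off the origin and homogeneous of degree $-d$. Define kernels by

$$\widehat G=(1-\widehat\phi)\,\mathsf m,\qquad\widehat\Gamma=|\xi|^{1/2}\widehat G.$$

Both symbols are smooth and vanish near $0$. The Littlewood–Paley pieces of $G$ and $\Gamma$ at frequency $2^p$, $p\ge0$, have $L^1$ norms $O(2^{-pd})$ and $O(2^{-p(d-1/2)})$. Hence $G,\Gamma\in L^1$.

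Fix $T>0$ and decompose $F$ by Lemma 4. Taking Fourier transforms shows that

$$r_i^{-d}(w-\phi_i*w)=G_i*F=r_i^{-1/2}\,\Gamma_i*\mathcal IF_1+G_i*F_2.$$

For $t_i>T$, the first equality gives $c_i\le CF^{**}(t_i)\le C\Lambda$. The second gives

$$\sum_{t_i\le T}t_ic_i\le C\sum_it_i^{-1/(2n)}\int_0^{t_i}(\mathcal IF_1)^*+C\Lambda\sum_{t_i\le T}t_i\Big(1+\log\frac T{t_i}\Big)\le C\Lambda T.$$

Here we used $\sum_{t_i>s}t_i^{-1/(2n)}\le Cs^{-1/(2n)}$. Consequently,

$$c^{**}(T)\le\frac1T\sum_{t_i\le T}|I_i|c_i+\sup_{t_i>T}c_i\le CF^{**}(T).\tag{4}$$

For general $u$, let $u^\delta=u*\rho_\delta$ be a standard mollification. Then $\nabla^pu^\delta$ is bounded for $p\ge j$ and is $O(1+|x|^{j-p})$ for $p<j$. Put $u^{\delta,R}=\chi(\cdot/R)u^\delta$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ near $0$. By the Leibniz rule, $\nabla^ju^{\delta,R}\to w*\rho_\delta$ pointwise and boundedly as $R\to\infty$, and

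$$|\mathcal Au^{\delta,R}|\le|F*\rho_\delta|+C_{u,\delta}/R\qquad(R\ge1).$$

So the right side of (4) for $u^{\delta,R}$ is at most $C(F^{**}(T)+C_{u,\delta}/R)$. Let $R\to\infty$ and then $\delta\to0$. At each step the functions defining $a_i$ converge a.e., and the Fatou property gives (4) for $u$. ∎

**Lemma 6.** *There are $p\in\mathbb N$ and $C_0$, depending only on $n$ and $q$, such that*

$$f_i\le qf_k+C_0\sum_{\nu=i}^{k+p}a_\nu\qquad(i\le k).$$

*Proof.* Let $z\ne0$ be bounded, with spectrum in $\{|\xi|\le1/r_\nu\}$. Bernstein's inequality $\|\nabla z\|_\infty\le Cr_\nu^{-1}\|z\|_\infty$ shows that $|z|>\|z\|_\infty/q$ on a ball of radius $c(n,q)r_\nu$. Choose $p$ so that this ball has measure greater than $2t_{\nu-p}$. Then

$$\|z\|_\infty\le q\,z^*(2t_{\nu-p}).$$

Put $e_\nu=w-\phi_\nu*w$. Apply the last inequality to $\phi_\nu*w-\phi_{\nu+1}*w=e_{\nu+1}-e_\nu$ and to $\phi_{k+p}*w=w-e_{k+p}$. This gives

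$$\|\phi_\nu*w-\phi_{\nu+1}*w\|_\infty\le C(a_\nu+a_{\nu+1}),\qquad\|\phi_{k+p}*w\|_\infty\le qf_k+Ca_{k+p}.$$

Since $f_i\le a_i+\|\phi_i*w\|_\infty$, telescoping finishes the proof. ∎

*Proof of Theorem 3.* Define

$$b_\nu=C_0(a_\nu+\dots+a_{\nu+p+1}),\qquad B_i=\inf_{k\ge i}\Big(qf_k+\sum_{i\le\nu<k}b_\nu\Big).$$

Lemma 6 and the choice $k=i$ give $f_i\le B_i\le qf_i$. Moreover $B_i=\min(qf_i,\,b_i+B_{i+1})$ and $B_{i+1}\le qf_{i+1}\le qf_i$. Hence

$$0\le B_i-B_{i+1}\le b_i.$$

Take a smooth nonincreasing $\vartheta$ on $[1,q^n]$, equal to $1$ near $1$ and to $0$ near $q^n$. For $t=\omega_n|x|^n\in I_i$ set

$$v(x)=B_i+(B_{i-1}-B_i)\,\vartheta(t/t_i).$$

This function is smooth off the origin and radially nonincreasing, and $v^*(t)=v(x)$. For $t\in I_i$,

$$w^*(t)\le f_i\le v^*(t)\le qf_{i-1}\le q\,w^*(q^{-2n}t),$$

which proves (2). Also

$$|\nabla^dv(x)|+t^{1-d/n}|(v^*)'(t)|\le Cr_i^{-d}b_{i-1}.$$

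The right side is at most a constant times a sum of $p+2$ fixed shifts of $(r_i^{-d}a_i)$. Lemma 5 gives (3) for the pointwise derivatives.

Finally, the functions $\min(v,B_{-M})$ are smooth on $\mathbb R^n$. As $M\to\infty$, they and their $d$-th gradients converge in $L^1_{\rm loc}$, by dominated convergence, to $v$ and its pointwise $d$-th gradient. So the latter is also the distributional gradient. ∎

## 4. Proof of Theorem 1

The implication (a)⇒(b) is trivial.

### (c)⇒(a)

Let $u$ be decaying, with the right side of (1) finite. Take $v$ from Theorem 3 with $\varepsilon=1$, and put $h=-t(v^*)'$. By (2), $v^*(\infty)=0$, so $Hh=v^*\ge(\nabla^ju)^*$. By (2) and (C),

$$\|Hh\|_Z\le4\|\nabla^ju\|_Z\le C\sum_{k\in S}\|\nabla^ku\|_{X_k}.$$

By (3), $\|t^{(j-l)/n}h\|_{X_l}\le C\|\nabla^lu\|_{X_l}$ for $l\in S_+$. Now (c) gives (1).

If $S_-=\emptyset$, then (C) is not needed, and the same argument applies to admissible operators.

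### (b)⇒(c)

We combine concentric bumps with disjoint copies of small bumps. Disjoint bumps were used for the multiplicative inequality in [HLYY]. Here we must decide, scale by scale, which kind to use.

Take $q=2$. By monotone convergence and homogeneity, we may assume that $h$ is bounded and supported in $[t_{-M},t_M]$, and that $N(h)=1$. Put

$$f_i=Hh(t_i),\qquad\delta_i=f_i-f_{i+1},\qquad J=\{i\ge-M:f_i>0\}.$$

The set $J$ is finite, and $\delta_i=0$ outside $J$. As a step function, $f\le Hh(2^{-n}\cdot)$. Also $r_i^{j-l}\delta_i$ is at most a constant times the mean of $t^{(j-l)/n}h$ over $I_i$. Hence

$$\|f\|_Z+\sum_{l\in S_+}\|(r_i^{j-l}\delta_i)\|_{X_l}\le C.\tag{5}$$

**Step 1: choosing the scales.** If $S_-=\emptyset$, put $\lambda_i=\infty$ for $i\in J$.

Otherwise, for each pair $(k,l)\in S_-\times S_+$, use (5) to bound $f$ by a product as in the definition of the Calderón–Lozanovskiĭ norm, with both factors of norm at most $C$. Average the factors over each $I_i$. By Hölder's inequality, the bound on $f$ is preserved. Adding the factors that belong to the same index gives nonnegative sequences $g^{(k)}$, $k\in S_-\cup S_+$, with $\|g^{(k)}\|_{X_k}\le C$ and

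$$f_i^{\,l-k}\le(g_i^{(k)})^{l-j}(g_i^{(l)})^{j-k}\qquad(k\in S_-,\ l\in S_+).\tag{6}$$

For $i\in J$ put

$$\lambda_i=\min_{k\in S_-}\big(g_i^{(k)}/f_i\big)^{1/(j-k)}\in(0,\infty).$$

Then $f_i\lambda_i^{j-k}\le g_i^{(k)}$ for $k\in S_-$. Inserting the minimizing $k$ in (6) gives $f_i\lambda_i^{j-l}\le g_i^{(l)}$ for $l\in S_+$.

In both cases let $O=\{i\in J:\lambda_i<r_i\}$. Put $\beta_i=0$ for $i\in O$ and $\beta_i=\delta_i$ otherwise. Then

$$\|(f_i\lambda_i^{j-k})_{i\in O}\|_{X_k}+\|(\beta_ir_i^{j-k})_i\|_{X_k}\le C\qquad(k\in S).\tag{7}$$

Indeed, for $k=j$ both sequences are at most $f$. For $k\ne j$ the first is at most $g^{(k)}$, or is empty. The second is controlled by (5) if $k>j$, and by $\beta_ir_i^{j-k}\le f_i\lambda_i^{j-k}$, $i\in J$, if $k<j$.

Telescoping from $i$ to the first element of $O$ that is at least $i$, or to infinity if there is none, gives

$$f_i\le\sum_{\nu\ge i}\beta_\nu+\max_{\nu\in O,\ \nu\ge i}f_\nu\qquad(i\in\mathbb Z),\tag{8}$$

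where $\max\emptyset=0$.

**Step 2: concentric bumps.** Let $U(t)$ be the centered open ball of measure $t$. Fix $\eta\in C_c^\infty(U(2))$ with $\eta=1$ on $U(1)$, and put $\zeta_r(x)=x_1^j\,\eta(x/r)/j!$. This function is supported in $U(2r^n)$ and has the following properties:

* $|\nabla^k\zeta_r|\le Cr^{j-k}$ for $k\le m$, and $|\nabla^k\zeta_r(x)|\le C|x|^{j-k}$ for $k\le j$;
* on $U(r^n)$, $\partial_1^j\zeta_r=1$ and $\nabla^k\zeta_r=0$ for $k>j$.

Let $u_1=\sum_\nu\beta_\nu\zeta_{r_\nu}$. If $\omega_n|x|^n\in I_i$, the terms with $\nu<i$ vanish near $x$. Therefore

$$|\nabla^ku_1(x)|\le C\begin{cases}\beta_ir_i^{j-k},&k>j,\\ f_i,&k=j,\\ \sum_{p\ge0}2^{-p(j-k)}\beta_{i+p}r_{i+p}^{j-k},&k<j.\end{cases}$$

By (5), (7) and the bound for shifts, $\|\nabla^ku_1\|_{X_k}\le C$ for all $k\in S$. Moreover, $\partial_1^ju_1=\sum_{\nu\ge i}\beta_\nu$ on $U(t_i)\setminus U(2t_{i-1})$, a set of measure at least $t_i/2$.

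**Step 3: disjoint bumps.** For each $\nu\in O$ take $\lceil t_\nu/\lambda_\nu^n\rceil$ translates of $f_\nu\zeta_{\lambda_\nu}$. Place them so that all their supports are disjoint from one another and from the support of $u_1$. Let $u_2$ be their sum.

Since $\lambda_\nu^n<t_\nu$, the copies belonging to $\nu$ occupy measure at most $4t_\nu\le2|I_\nu|$. On them, $|\nabla^ku_2|\le Cf_\nu\lambda_\nu^{j-k}$. So (7) gives $\|\nabla^ku_2\|_{X_k}\le C$ for all $k\in S$. Also, $\partial_1^ju_2=f_\nu$ on a set of measure at least $t_\nu$.

**Step 4: conclusion.** The function $u=u_1+u_2\in C_c^\infty$ satisfies $\sum_{k\in S}\|\nabla^ku\|_{X_k}\le C$. By (8), for every $i$ we have $|\nabla^ju|\ge f_i/2$ on a set of measure at least $t_i/2$. Hence

$$Hh(t)\le2(\nabla^ju)^*(2^{-n-1}t)\qquad(t>0),$$

and (b) gives (c).

For admissible operators $\mathcal A_l$ of order $l$, multiply $u$ by a unit vector of $V$ and use $|\mathcal A_lu|\le C|\nabla^lu|$. No constant in either direction depends on the spaces. ∎

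### Functions that do not decay

Suppose $\min S\le j$. If $1\notin Z$, then finiteness of the right side of (1) gives $\nabla^ju\in Z$, which forces decay.

If $1\in Z$, then (1) holds for *all* $u$ exactly when (c) holds and $1\in Y$. For sufficiency, repeat the proof above with $v^*=v^*(\infty)+Hh$ and $v^*(\infty)\le\|v^*\|_Z/\|1\|_Z$. For necessity, take $u=x_1^j$ if $S_-=\emptyset$, and $u=\sin x_1$ otherwise. In the latter case every $X_k$ contains the constants, because $1\le a^{1-\theta}b^\theta$ forces $a^*(\infty),b^*(\infty)>0$.

If all $X_k$ are equal and contain $1$, then (c) already implies $1\in Y$: take $h=\mathbf 1_{(T,2T)}$ and let $T\to\infty$. So the setting of [ACPS] is covered in full.

## 5. Proof of Theorem 2

By Fubini's theorem,

$$\int_0^\infty g^*\,Hh=\int_0^\infty g^{**}h.\tag{9}$$

We first show that $\sigma$ coincides with

$$\sigma_0(g)=\sup\Big\{\int_0^\infty g^{**}h:\ h\ge0,\ N(h)\le1\Big\}.$$

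Hölder's inequality and (9) give $\sigma_0\le\sigma$. Testing with $h=\mathbf 1_{(1,2)}$ gives

$$g^{**}(2)\le C\sigma_0(g).\tag{10}$$

Suppose $\sigma_0(g)\le1$. Consider the sums $\psi^{**}+\sum_l\psi_l$ in which $\psi$ is nonincreasing and all the norms in the definition of $\sigma$ are at most $1$. Let $\mathcal K_M$ be the convex set of real functions in $L^1(1/M,M)$ that are bounded above by such a sum.

For $h\in L^\infty(1/M,M)$, the supremum of $\int Fh$ over $F\in\mathcal K_M$ is infinite unless $h\ge0$. If $h\ge0$, it equals $N(h)$ by (9), and is therefore at least $\int g^{**}h$. By the Hahn–Banach theorem, $g^{**}$ lies in the closure of $\mathcal K_M$. So there are $\psi^M,\psi_l^M$ as above with

$$\int_{1/M}^M\Big(g^{**}-(\psi^M)^{**}-\sum_l\psi_l^M\Big)_+\le2^{-M}.$$

In particular, the integrand tends to $0$ a.e.

Replace $\psi^M$ by the derivative of the concave function $t\min\{(\psi^M)^{**}(t),g^{**}(t)\}$. This preserves the integrand and the norm bound, and ensures $\psi^M\prec g$. By Helly's theorem, $\psi^M\to\psi$ a.e. along a subsequence. Since $\psi^M\le g^{**}$ and $\int_0^s\psi^M\le\int_0^sg^*$ for all $s$, also $(\psi^M)^{**}\to\psi^{**}$.

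Each sequence $(\psi_l^M)_M$ is bounded in $L^1(t^{(l-j)/n}e^{-t}dt)$. By Komlós's theorem [K], along a further subsequence its Cesàro means converge a.e. to some $\psi_l$. Then $g^{**}\le\psi^{**}+\sum_l\psi_l$ a.e., and the Fatou property gives $\sigma(g)\le1$. Thus $\sigma=\sigma_0$.

The functional $\sigma_0$ is homogeneous, subadditive, monotone and rearrangement invariant, and it has the Fatou property. By (10) it controls integrals over sets of finite measure. So it is an r.i. norm exactly when $\sigma(\mathbf 1_{(0,1)})<\infty$. This holds if $\min S\le j$, since then $\sigma\le\|\cdot\|_{Z'}$.

Finally, by (9) and duality, (c) is equivalent to $\sigma(g)\le C\|g\|_{Y'}$ for all $g$. This is impossible if $\sigma(\mathbf 1_{(0,1)})=\infty$. Otherwise it is equivalent to $Y_{\rm opt}\hookrightarrow Y$. ∎

## 6. Consequences

**Corollary 7 (all multiplicative inequalities).** *Let $0\le\theta\le1$ and $Z=X_0^{1-j/m}X_m^{j/m}$, with $Z=X_0$ if $j=0$. The inequality*

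$$\|\nabla^ju\|_Y\le C\|u\|_{X_0}^{1-\theta}\|\nabla^mu\|_{X_m}^\theta\qquad(u\in C_c^\infty)$$

*holds if and only if $\theta\ge j/m$ and, with $\tau=\frac{m\theta-j}{m-j}$,*

$$\|Hh\|_Y\le C\|Hh\|_Z^{1-\tau}\|t^{(j-m)/n}h\|_{X_m}^\tau$$

*for all bounded $h\ge0$ with compact support in $(0,\infty)$.*

*Proof.* For $a,b>0$ and $\alpha,\beta\ge0$ with $\alpha+\beta>0$, we have, within a factor $2$,

$$\inf_{\rho>0}(\rho^\alpha a+\rho^{-\beta}b)\approx a^{\beta/(\alpha+\beta)}b^{\alpha/(\alpha+\beta)}.$$

So the first inequality is equivalent to (1) for the norms $\rho^\theta\|\cdot\|_{X_0}$ and $\rho^{\theta-1}\|\cdot\|_{X_m}$, uniformly in $\rho$. The constants in Theorem 1 do not depend on the norms, so this is equivalent to

$$\|Hh\|_Y\le C\big(\rho^{\theta-j/m}\|Hh\|_Z+\rho^{\theta-1}\|t^{(j-m)/n}h\|_{X_m}\big)\qquad(\rho>0).$$

If $\theta<j/m$, letting $\rho\to\infty$ shows that this fails. Otherwise, minimize over $\rho$. ∎

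**Corollary 8 (subcritical spaces).** *Suppose that $\|t^{(j-l)/n}Hh\|_{X_l}\le C\|t^{(j-l)/n}h\|_{X_l}$ for all $h\ge0$ and $l\in S_+$. Then*

$$\|f\|_{Y_{\rm opt}}\approx\|f\|_Z+\sum_{l\in S_+}\|t^{(j-l)/n}f^*(t)\|_{X_l}.$$

*Proof.* Call the right side $P(f)$. It is subadditive because, for $\alpha>0$,

$$\|t^{-\alpha}f^*\|_X=\sup_{\|g\|_{X'}\le1}\int_0^\infty t^{-\alpha}g^*f^*,$$

and the weights $t^{-\alpha}g^*$ are nonincreasing. The hypothesis gives $P(Hh)\le CN(h)$. Hence $P$ is finite on indicators of sets of finite measure, is an r.i. norm, and satisfies (c).

Conversely, let $f$ be bounded with support of finite measure, and put $h(t)=f^*(t/4)-f^*(t/2)$. Then $Hh(t)=\int_{t/4}^{t/2}f^*\frac{ds}s\ge(\log2)f^*(t)$. Both $h$ and $Hh$ are at most $f^*(\cdot/4)$. Thus $\|f\|_{Y_{\rm opt}}\le CN(h)\le CP(f)$, and monotone convergence finishes the proof. ∎

By Hardy's inequality, the hypothesis holds for Lebesgue and Lorentz spaces $X_l=L^{p_l,s_l}$ with $p_l<n/(l-j)$.

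The next result needs no such hypothesis and extends [ACPS, Theorem 3.5]. Let $\varphi_Z(T)=\|\mathbf 1_{(0,T)}\|_Z$ and

$$W(t,T)=\sup\Big\{\int_t^Th\frac{ds}s:\ \sum_{l\in S_+}\|s^{(j-l)/n}h\|_{X_l}\le1\Big\}.$$

If $S_+=\{m\}$, then $W(t,T)=\|s^{(m-j)/n-1}\mathbf 1_{(t,T)}\|_{X_m'}$. Inverses of Young functions are taken right-continuous.

**Corollary 9 (optimal Orlicz target).** *If $\min S\le j$ and all $X_k$ are Orlicz spaces, there is a smallest Orlicz space $L^\Psi$ satisfying (a). It is determined by*

$$\Psi^{-1}(1/t)\approx\sup_{T>t}\,\min\Big\{\frac1{\varphi_Z(T)},\,W(t,T)\Big\}.\tag{11}$$

*Proof.* Put $\mathcal E(t)=\sup\{Hh(t):N(h)\le1\}$, so that $0<\mathcal E\le1/\varphi_Z$.

This function is within a factor $2$ of the right side of (11). Indeed, if $N(h)\le1$ and $Hh(t)=2\alpha>0$, choose $T$ with $Hh(T)=\alpha$. Then $\alpha$ is at most both entries of the minimum. Conversely, if $\alpha$ is smaller than both entries, there is $h$ supported in $(t,T)$ with $Hh(t)=\alpha$ and $N(h)\le2$.

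The function $\mathcal E$ is nonincreasing. Since $N(\kappa h(\kappa\,\cdot))\le N(h)$ for $0<\kappa\le1$, the function $t\mathcal E(t)$ is nondecreasing. So $y\mapsto\mathcal E(1/y)$ is equivalent to its least concave majorant, which is the inverse of a Young function $\Psi$.

If an Orlicz space $L^\Theta$ satisfies (c), then $\mathcal E(t)\le C\Theta^{-1}(1/t)$, and hence $L^\Psi\hookrightarrow L^\Theta$.

It remains to prove (c) for $L^\Psi$. We use Maz'ya's truncation method, which the reduction to one dimension makes available. Write $Z=L^\Phi$ up to equivalent norms and $X_l=L^{\Phi_l}$. Put

$$\varrho(h)=\int_0^\infty\Big(\Phi(Hh)+\sum_{l\in S_+}\Phi_l(t^{(j-l)/n}h)\Big)dt.$$

There is $C$ such that $\varrho(h)\le1$ implies $N(h)\le C$, and $N(h)\le1/C$ implies $\varrho(h)\le1$.

Let $\varrho(h)\le1$. For $p\in\mathbb Z$ put

$$h_p=h\,\mathbf 1_{\{2^p<Hh\le2^{p+1}\}},\qquad\mu_p=|\{Hh>2^{p+1}\}|<\infty.$$

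Then $Hh_p=\min\{(Hh-2^p)_+,2^p\}$. Superadditivity of $\Phi$ gives $\sum_p\varrho(h_p)\le1$.

Suppose $\mu_p>0$, and take any $\kappa\in(0,1]$ with $\kappa\ge\varrho(h_p)$. A change of variables gives $\varrho(h_p(\kappa\,\cdot))\le\varrho(h_p)/\kappa\le1$. Evaluating $H(h_p(\kappa\,\cdot))$ at $\mu_p/\kappa$ yields

$$2^p\le C\,\mathcal E(\mu_p/\kappa)\le C_2\Psi^{-1}(\kappa/\mu_p).$$

Taking the infimum over $\kappa$, we get $\mu_p\Psi(2^p/C_2)\le\varrho(h_p)$. Therefore

$$\int_0^\infty\Psi\Big(\frac{Hh}{4C_2}\Big)\le\sum_{p:\,\mu_p>0}\mu_p\Psi(2^p/C_2)\le1.\qquad∎$$

**Example 10 (intersections are not optimal).** Let $j=0$, $1\le m<n$, $S=\{0,m\}$ and $X_m=L^{n/m}$. On bounded regular domains the optimal target for $X_m$ is the Brezis–Wainger space, with norm

$$\|f\|_{BW}=\big\|t^{-m/n}f^*(t)/\log(e/t)\big\|_{L^{n/m}(0,1)}.$$

The form of the answer in [ACPS] suggests the target $X_0\cap BW$. For $m=1$ this is the target of [ACPS, Theorem 4.3].

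Take $X_0=L^\Phi$, where

$$\Phi^{-1}(y)=\sum_{\nu\ge1}\nu!\,\min(1,s_\nu y),\qquad s_\nu=\exp(-(\nu!)^n).$$

Then $\|\mathbf 1_{(0,s_\nu)}\|_{X_0\cap BW}\le C/\nu!$.

On the other hand, $\mathcal E(t)\le1/\varphi_Z(T)+W(t,T)$ for $T>t$, and here $W(t,T)=(\log(T/t))^{1-m/n}$. The choice $T=\nu!\,s_\nu$ gives

$$\mathcal E(s_\nu)\le\sum_{i<\nu}i!+1+\sum_{i>\nu}i!\,\frac{s_i}{s_\nu}+(\log\nu!)^{1-m/n}\le C(\nu-1)!.$$

So $\|\mathbf 1_{(0,s_\nu)}\|_{L^\Psi}\ge c/(\nu-1)!$, and $X_0\cap BW$ does not embed into the target $L^\Psi$. The intersection is therefore not optimal, even on sets of small measure.

## 7. The hypotheses are needed

**One cannot take $\varepsilon=0$ in Theorem 3.** Let $j=0$, and let $u$ be a sum of two smooth, radially decreasing bumps with disjoint supports. Make the lower bump constant near its center, at a regular value of the higher one. The gradient of the Schwarz symmetrization of $u$ then jumps across a sphere, so its second derivatives are not locally integrable functions.

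**Admissibility is necessary in Theorem 3.** For $d=1$, (2), (3) and the Sobolev inequality give $\|\nabla^ju\|_{n/(n-1)}\le C\|\mathcal Au\|_1$ on $C_c^\infty$. By [VS, Theorem 1.3], this forces $\mathcal A$ to be elliptic and canceling.

**The last assertion of Theorem 1 can fail if $S_-\ne\emptyset$.** On $\mathbb R^3=\mathbb C\times\mathbb R$, the operator $\mathcal Au=(\bar\partial^2u,\partial_3^2u)$ on complex-valued functions is admissible. Take $u=\chi\,\bar z/z$, with $\chi\in C_c^\infty$ equal to $1$ near $0$. Then $u$ is bounded and $\mathcal Au$ is a finite measure, but $\nabla u\notin L^2$. After mollification, this disproves $\|\nabla u\|_2\le C(\|u\|_\infty+\|\mathcal Au\|_1)$. The same inequality with $\nabla^2$ in place of $\mathcal A$ holds by (C).
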